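# A short proof of the $L^1$–$L^q$ estimates for the Stokes flow in a half space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang, Lai, Lai and Tsai proved $L^1$–$L^q$ estimates, including the endpoint $L^1$ gradient estimate, for the no-slip Stokes flow in $\mathbb R^n_+$ with non-solenoidal data. Their proof rests on the pointwise Green tensor estimates of a long earlier paper. We give a short self-contained proof. Ukai's operator is an isometry, and this expresses the Green tensor as four explicit terms. One elementary lemma and one integration by parts bound these terms in every dimension $n\ge2$. The same computation gives short proofs of the authors' two theorems on Navier–Stokes flows with pointwise decay.

## 1. Results and background

Let $n\ge2$ and $\Omega=\{(x',x_n)\in\mathbb R^n:x_n>0\}$. Write $C^\infty_{c,\sigma}$ for the divergence-free fields in $C_c^\infty(\Omega)^n$. We consider

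$$
\begin{gathered}
\partial_tu-\Delta u+\nabla\pi=0,\qquad \operatorname{div}u=0,\qquad u|_{x_n=0}=0\qquad(t>0),\\
\lim_{t\downarrow0}\,(u(t),\varphi)=(u_0,\varphi)\qquad\text{for all }\varphi\in C^\infty_{c,\sigma}.
\end{gathered}\tag{S}
$$

The second line is the meaning given in [2] to a non-solenoidal initial value.

We extend functions on $\Omega$ by zero. Then $L^2_\sigma$ consists of the fields in $L^2(\Omega)^n$ that are divergence free in all of $\mathbb R^n$. Let $\mathbb P$ be the orthogonal projection onto $L^2_\sigma$. The Stokes operator $A$ is the self-adjoint operator in $L^2_\sigma$ associated with the form $\int|\nabla u|^2$ on $L^2_\sigma\cap H^1_0(\Omega)^n$. The (unrestricted) *Green tensor* $G_t(x,y)$ is the integral kernel of $e^{-tA}\mathbb P$; see [2, §1.1].

Our aim is to prove Theorem 2.1 of [1].

**Theorem 1.** *Let $u_0\in L^1(\Omega)^n$, not necessarily solenoidal. Then $u(x,t)=\int_\Omega G_t(x,y)u_0(y)\,dy$ solves (S). With $\kappa=\frac n2(1-\frac1q)$, it satisfies for all $t>0$*

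$$
\begin{aligned}
\|u(t)\|_q+t\|\partial_tu(t)\|_q&\le Ct^{-\kappa}\|u_0\|_1, &&1<q\le\infty,\\
\|\nabla u(t)\|_q&\le Ct^{-\frac12-\kappa}\|u_0\|_1, &&1\le q\le\infty,
\end{aligned}\tag{1}
$$

*where $C=C(n,q)$. It is the only solution of (S) satisfying bounds of this form.*

### Previous work

For solenoidal data, the estimates with $q>1$ go back to Ukai's formula [3]; see Fujigaki and Miyakawa [4]. For such data, Giga, Matsui and Shimizu [5] proved the gradient estimate with $q=1$ using Hardy spaces. Desch, Hieber and Prüss [6] reproved it through the resolvent, and showed that the bound for $\|u(t)\|_1$ fails. Maremonti [7] treated non-solenoidal $L^1$ data in bounded and exterior domains for $q>1$.

I know of two routes to the full estimates (1).

* The proof in [1] integrates the pointwise bounds of [2, Theorem 1.5], with separate arguments for the logarithms that appear when $n=2$. Those bounds are the main result of the 82-page paper [2]. There the Green tensor is built from the Oseen and Golovkin tensors, rewritten several times to expose cancellations, and estimated by partitioning space.
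* One can argue by duality from $L^\infty$ theory. The endpoint $q=1$ is dual to the $L^\infty$ bound for $e^{-tA}\mathbb P\operatorname{div}$, for which see Solonnikov [8], Bae and Jin [9], and Maekawa, Miura and Prange [10]. That bound then carries the difficulty. Its proofs expand $\mathbb P\operatorname{div}F$ into many nonlocal terms and compose them with separately estimated semigroup or resolvent kernels. The recent $L^1$ study [11] still uses this expansion.

### What is new

We obtain Theorem 1 from a direct proof of the following kernel bounds. Throughout,
$$\rho=\sqrt t+|x-y|.$$

**Theorem 2.** *For all $n\ge2$, $x,y\in\Omega$ and $t>0$,*

$$
|G_t|+t|\partial_tG_t|\le\frac C{\rho^{n}},\qquad
|\nabla_xG_t|\le\frac C{\rho^{n+1}}+\frac{Ce^{-x_n^2/8t}}{\sqrt t\,\rho^{n}}.\tag{2}
$$

These bounds sharpen those used in the proof in [1]. There is no logarithm when $n=2$, and the boundary layer has a Gaussian factor in place of $(x_n+\sqrt t)^{-1}$.

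Sections 2–4 contain the whole proof of Theorems 1 and 2. It uses no prior estimate for a Stokes kernel, and no resolvent, Hardy space or singular integral theory. Apart from elementary Fourier analysis and the standard $L^2$ theory of $A$, it uses only the following textbook fact [12, §III.4]:

> **(D)** For $1<p<\infty$, $C^\infty_{c,\sigma}$ is dense in $\{\varphi\in W^{1,p}_0(\Omega)^n:\operatorname{div}\varphi=0\}$.

Fact (D) enters only in identifying solutions, not in the estimates.

Lemma 1 below is Ukai's formula in self-adjoint form. Maekawa and Miura [13] developed the underlying identification of solenoidal fields with $n-1$ scalar functions. I claim no novelty for that lemma, but prove it in full. Exchanging $\partial_{x_n}$ for $\partial_{y_n}$ is also a known device, used by Han [14] for Solonnikov's tensor. The contribution here is to read the unrestricted Green tensor and its endpoint bounds directly from the self-adjoint formula, so that $\mathbb P$ never has to be estimated separately.

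Section 5 is a supplement proving both Navier–Stokes theorems of [1, §2.2]. The coupled systems also studied in [1] are not treated here.

## 2. A formula for the Green tensor

Let $(\xi,\eta)\in\mathbb R^{n-1}\times\mathbb R$ be the Fourier variables of $(x',x_n)$, and put $k=|\xi|$. Define $n\times(n-1)$ matrices by

$$
J=\begin{pmatrix}\mathrm{Id}\\0\end{pmatrix},\qquad
B(\xi)=\begin{pmatrix}\xi\xi^T/k\\ i\xi^T\end{pmatrix},\qquad
U(\xi,\eta)=J-\frac{B(\xi)}{k+i\eta}.
$$

We also write $U$ for the Fourier multiplier with this symbol. Let $\Delta_D$ be the Dirichlet Laplacian on $\Omega$.

**Lemma 1.** *The operator $U:L^2(\Omega)^{n-1}\to L^2(\Omega)^n$ is an isometry with range $L^2_\sigma$, and*
$$e^{-tA}\mathbb P=Ue^{t\Delta_D}U^*.$$

*Proof.* If $\xi\cdot v=0$, then $U(\xi,\eta)v=(v,0)$. For $\omega=\xi/k$,
$$U(\xi,\eta)\,\omega=\frac{i}{k+i\eta}\,(\eta\omega,-k).$$
This is a unit vector orthogonal to $(\xi,\eta)$ and to all the preceding vectors $(v,0)$. Hence $U(\xi,\eta)$ maps $\mathbb C^{n-1}$ isometrically onto $(\xi,\eta)^\perp$. The same two formulas show that its inverse is
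$$V(\xi)u=u'+i\omega u_n.$$
By Plancherel's theorem, $U$ is unitary from $L^2(\mathbb R^n)^{n-1}$ onto the divergence-free fields in $L^2(\mathbb R^n)^n$, and it preserves the Dirichlet integral.

Both $U$ and $V$ preserve the property of vanishing for $x_n<0$. For $V$, this holds because it acts only in $x'$. For $U$, it holds because $(k+i\eta)^{-1}$ is the Fourier transform of $e^{-kx_n}\mathbf 1_{x_n>0}$. So $U$ maps $L^2(\Omega)^{n-1}$ onto $L^2_\sigma$, and therefore $UU^*=\mathbb P$.

Finally, $H^1_0(\Omega)$ consists of the functions in $H^1(\mathbb R^n)$ that vanish for $x_n<0$. Thus $U$ carries the form of $-\Delta_D$, with its domain, onto the form of $A$. Hence $e^{-tA}U=Ue^{t\Delta_D}$. Multiply on the right by $U^*$. ∎

We now write out the kernel. Put
$$\gamma(z)=(4\pi t)^{-1/2}e^{-z^2/4t},\qquad g^\pm(r,s)=\gamma(r-s)\pm\gamma(r+s).$$
After the Fourier transform in $x'$ alone, $e^{t\Delta_D}$ has kernel $e^{-tk^2}g^-(r,s)$ on the half line, while

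$$
\begin{aligned}
Uv(x_n)&=Jv(x_n)-\int_0^{x_n}Be^{-k(x_n-r)}v(r)\,dr,\\
U^*f(s)&=J^*f(s)-\int_s^\infty B^*e^{-k(y_n-s)}f(y_n)\,dy_n.
\end{aligned}
$$

For a symbol $m(\xi)$ and $z\ge0$, write
$$[m](z)=(2\pi)^{1-n}\int_{\mathbb R^{n-1}}e^{i\xi\cdot(x'-y')}\,m(\xi)\,e^{-zk-tk^2}\,d\xi.$$
For a function $h(r,s)$, define

$$
\begin{aligned}
I_0(m,h)&=[m](0)\,h(x_n,y_n),\\
I_1(m,h)&=\int_0^{x_n}[m](x_n-r)\,h(r,y_n)\,dr,\\
I_2(m,h)&=\int_0^{y_n}[m](y_n-s)\,h(x_n,s)\,ds,\\
I_3(m,h)&=\int_0^{x_n}\!\!\int_0^{y_n}[m](x_n-r+y_n-s)\,h(r,s)\,ds\,dr.
\end{aligned}
$$

Multiplying out $Ue^{t\Delta_D}U^*f$ for $f\in C_c^\infty(\Omega)^n$ and using Fubini's theorem gives

$$
\boxed{\,G_t=I_0(JJ^*,g^-)-I_1(BJ^*,g^-)-I_2(JB^*,g^-)+I_3(BB^*,g^-).\,}\tag{3}
$$

The factor $e^{-tk^2}$ makes all the integrals absolutely convergent, and makes $G$ smooth for $x,y\in\overline\Omega$ and $t>0$. Changing variables in (3) gives
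$$G_t(x,y)=t^{-n/2}G_1(x/\sqrt t,\,y/\sqrt t).$$
By self-adjointness, $G_t(x,y)=G_t(y,x)^*$.

## 3. Proof of Theorem 2

By scaling, it suffices to prove (2) at $t=1$. Thus $\rho=1+|x-y|$ in this section.

**Lemma 2.** *Let $m$ be smooth on $\mathbb R^{n-1}\setminus\{0\}$ and positively homogeneous of degree $d\ge1$. Put $N=n-1+d$. Then*
$$|[m](z)|\le C(1+|x'-y'|+z)^{-N}.\tag{4}$$
*If $|h(r,s)|\le e^{-|r-s|}$ on $[0,x_n]\times[0,y_n]$, then*
$$|I_0(m,h)|+|I_1(m,h)|+|I_2(m,h)|\le C\rho^{-N},\qquad |I_3(m,h)|\le C\rho^{1-N}.\tag{5}$$
*For such $h$ and any polynomial symbol $p$, we also have $|I_0(p,h)|\le C\rho^{-n-1}$. The constants depend only on $n$ and the symbol.*

*Proof.* Let $\sigma=me^{-zk-k^2}$ and $R=|x'-y'|$. Clearly $\int|\sigma|\,d\xi\le C(1+z)^{-N}$.

Since $\lambda^je^{-\lambda}$ is bounded for $\lambda\ge0$, we have $|\partial^\beta\sigma|\le C_\beta k^{d-|\beta|}$ uniformly in $z$. For $R>0$, split the integral defining $[m](z)$ with a smooth cutoff at $k\sim1/R$. The low frequencies contribute at most $CR^{-N}$. After $L>N$ integrations by parts, the high frequencies contribute at most
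$$CR^{-L}\int_{k\ge1/R}k^{d-L}\,d\xi\le CR^{-N}.$$
This proves (4).

Now let $0\le r\le x_n$, $0\le s\le y_n$ and $z=x_n-r+y_n-s$. Since $|x_n-y_n|\le z+|r-s|$, we have $\rho+z\le2(1+R+z)(1+|r-s|)$. So (4) gives
$$|[m](z)\,h(r,s)|\le C(\rho+z)^{-N}e^{-|r-s|/2}.$$
This yields (5) for $I_0$, $I_1$ and $I_2$. For $I_3$, use $z\ge x_n-r$ and integrate first in $s$, then in $r$, noting that $N>1$.

The last assertion holds because $[p](0)$ is a Schwartz function of $x'-y'$. ∎

Up to a constant factor, $g^\pm$ and their first derivatives in $r$, $s$ and $t$ satisfy the hypothesis on $h$. The four symbols in (3) have degrees $0,1,1,2$, and the first is constant. Lemma 2 therefore gives three of the required bounds immediately.

* We have $|G|\le C\rho^{-n}$.
* A time derivative either multiplies the symbol by $-k^2$ or replaces $g^-$ by $\partial_tg^-$. Hence $|\partial_tG|\le C\rho^{-n}$.
* A tangential derivative multiplies the symbol by $i\xi_j$. Hence $|\nabla_{x'}G|\le C\rho^{-n-1}$.

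For the normal derivative, use $\partial_z[m]=-[km]$ and $\partial_rg^-=-\partial_sg^+$ to get

$$
\begin{aligned}
\partial_{x_n}I_0(m,g^-)&=I_0(m,\partial_rg^-),\\
\partial_{x_n}I_1(m,g^-)&=I_0(m,g^-)-I_1(km,g^-),\\
\partial_{x_n}I_2(m,g^-)&=-I_0(m,g^+)+I_2(km,g^+)+2\gamma(x_n)\,[m](y_n),\\
\partial_{x_n}I_3(m,g^-)&=I_2(m,g^-)-I_3(km,g^-).
\end{aligned}
$$

The third line is an integration by parts in $s$, with $g^+(x_n,0)=2\gamma(x_n)$.

Insert these identities in (3). By Lemma 2, the term $I_0(JJ^*,\partial_rg^-)$ and all the resulting terms of types $I_1$, $I_2$, $I_3$ are $O(\rho^{-n-1})$. Thus

$$
\begin{aligned}
\partial_{x_n}G={}&\gamma(x_n-y_n)\,[JB^*-BJ^*](0)+\gamma(x_n+y_n)\,[JB^*+BJ^*](0)\\
&-2\gamma(x_n)\,[JB^*](y_n)+O(\rho^{-n-1}).
\end{aligned}
$$

In the first term the block $\xi\xi^T/k$ cancels:
$$JB^*-BJ^*=-i\begin{pmatrix}0&\xi\\ \xi^T&0\end{pmatrix}.$$
This symbol is a polynomial, so the first term is also $O(\rho^{-n-1})$. By (4), the other two terms are bounded by
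$$Ce^{-x_n^2/4}(1+|x'-y'|+y_n)^{-n}\le Ce^{-x_n^2/8}\rho^{-n}.$$
This proves Theorem 2. ∎

## 4. Proof of Theorem 1

**The estimates.** Take $t=1$. For $q>1$, the $L^q(dx)$ norm of $\rho^{-n}$ is bounded uniformly in $y$. The gradient majorant in (2) is bounded. Since $\int_{\mathbb R^{n-1}}\rho^{-n}dx'\le C$, it also satisfies
$$\int_\Omega\big(\rho^{-n-1}+e^{-x_n^2/8}\rho^{-n}\big)\,dx\le C.$$
So its $L^q(dx)$ norm is bounded uniformly in $y$ for every $q\ge1$. The bounds (2) justify differentiating $u$ under the integral sign. Minkowski's inequality and scaling now give (1).

**The equation and the initial value.** Suppose first that $u_0\in C_c^\infty(\Omega)^n$, so that $u(t)=e^{-tA}\mathbb Pu_0$. For $t,\tau>0$,
$$u(\tau)\in L^2_\sigma,\qquad u(t+\tau)=e^{-tA}u(\tau).\tag{6}$$
For $\varphi\in C^\infty_{c,\sigma}$, the gradient estimate with $q=1$ gives
$$|(u(t)-u_0,\varphi)|=\Big|\int_0^t(\nabla u,\nabla\varphi)\,d\tau\Big|\le C\sqrt t\,\|u_0\|_1\|\nabla\varphi\|_\infty.\tag{7}$$
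By (1) and density, (6) and (7) extend to every $u_0\in L^1$. By (6), $u$ is the usual $L^2$ Stokes flow from each positive time onward, so it satisfies the first line of (S). By (7), it satisfies the second.

**Uniqueness.** Let $v$ be the difference of two solutions with bounds of the form (1). The bounds with $q=2$ put $v$ in the energy class away from $t=0$. Energy uniqueness gives $v(t+\tau)=e^{-tA}v(\tau)$.

Fix $1<q<\frac n{n-1}$, so that $\|\nabla v\|_q$ is integrable near $t=0$. From (S),
$$|(v(\tau),\varphi)|\le\|\nabla\varphi\|_{q'}\int_0^\tau\|\nabla v(s)\|_q\,ds\qquad(\varphi\in C^\infty_{c,\sigma}).$$
By (D), this holds for every divergence-free $\varphi\in W_0^{1,q'}(\Omega)^n$. By (1), we may take $\varphi=e^{-tA}\mathbb P\psi$ with $t>0$ and $\psi\in C_c^\infty(\Omega)^n$. Then
$$(v(t),\psi)=\lim_{\tau\downarrow0}\,(v(t+\tau),\psi)=\lim_{\tau\downarrow0}\,(v(\tau),\varphi)=0.$$
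Hence $v=0$, and Theorem 1 is proved. ∎

## 5. Supplement: the two Navier–Stokes theorems

Following [1, 2], a *mild solution* of the Navier–Stokes equations with solenoidal datum $u_0$ is a solution of

$$
u(x,t)=\int_\Omega\breve G_t(x,y)u_0(y)\,dy+\sum_{j=1}^n\int_0^t\!\!\int_\Omega\partial_{y_j}G_\tau(x,y)\,(u_ju)(y,t-\tau)\,dy\,d\tau.\tag{8}
$$

The sign of the last term plays no role below. The kernel $\breve G$ is Solonnikov's tensor,

$$
\breve G_{ij}=\delta_{ij}\big(\Gamma_t(x-y)-\Gamma_t(x-y^*)\big)-4(1-\delta_{jn})\,\partial_{x_j}\!\int_{0<z_n<x_n}\!\partial_iE(x-z)\,\Gamma_t(z-y^*)\,dz,
$$

where $\Gamma_t$ is the heat kernel, $E$ is the fundamental solution of $-\Delta$, and $y^*=(y',-y_n)$. For $x_n>0$, the tangential Fourier transform of $\nabla E$ is $\frac12(i\xi/k,-1)e^{-kx_n}$. In our notation, therefore,
$$\breve G_t=I_0(\mathrm{Id},g^-)+2I_1\big(BJ^*,\gamma(r+s)\big).\tag{9}$$

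Put $\langle x\rangle=1+|x|$, $\delta(x)=\min(1,x_n)$ and $w(x)=\langle x\rangle^{-a}\langle x_n\rangle^{-b}$, where
$$a\ge0,\qquad0\le b\le1,\qquad a+b\le n,\qquad(a,b)\ne(n-1,1).\tag{10}$$

**Theorem 3.** *Assume (10) and let $0\le\alpha\le1$. If $u_0$ is solenoidal and $|u_0|\le C_0w\delta^\alpha$, then for some $T>0$ there is a mild solution with $|u|\le C_1w\delta^\alpha$ on $\Omega\times(0,T)$. It is unique in $L^\infty(\Omega\times(0,T))$.*

The case $\alpha=0$ contains the mixed-decay theorem of [1], for the space $Y_{a,b}$. The case $b=0$ contains its boundary-vanishing theorem, for the space $Z_{a,\alpha}$.

We control both kernels in (8) by the single majorant
$$M_t(x,y)=t^{1/4}\rho^{-n-1/2}+e^{-y_n/\sqrt t}\rho^{-n}.$$

**Lemma 3.** *For $0<t\le1$,*
$$|\breve G_t|+t^{3/4}|\nabla_yG_t|\le C\min\Big(1,\frac{\delta(x)}{\delta(y)}\Big)M_t.$$

*Proof.* Since $\delta(y)\le\min(y_n,y_n^{1/2})$, it suffices to prove

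$$
\text{(i) } |\breve G_t|\le C\min\Big(1,\frac{x_n}{y_n}\Big)M_t,\qquad
\text{(ii) } |\nabla_yG_t|\le \frac{CM_t}{t^{1/2}},\qquad
\text{(iii) } y_n^{1/2}|\nabla_yG_t|\le \frac{Cx_nM_t}{t^{3/4}}.
$$

All three are scale invariant, so take $t=1$.

(i) The first term of (9) is $\Gamma_1(x-y)(1-e^{-x_ny_n})\,\mathrm{Id}$. It clearly satisfies (i) if $y_n\le2x_n$. If $y_n>2x_n$, use
$$1-e^{-x_ny_n}\le x_ny_n\le4(x_n/y_n)|x-y|^2.$$
By (4), the second term of (9) is at most
$$C\int_0^{x_n}\frac{e^{-(r^2+y_n^2)/4}\,dr}{(1+|x'-y'|+x_n-r)^n}\le C\delta(x)\,e^{-y_n^2/8}\rho^{-n}.$$
This suffices because $\delta(x)\le(1+y_n)\min(1,x_n/y_n)$.

(ii) Theorem 2 and the symmetry of $G$ give the stronger bound
$$|\nabla_yG|\le C\big(\rho^{-n-1}+e^{-y_n^2/8}\rho^{-n}\big).$$

(iii) If $x_n\ge1$, then $y_n\le x_n\rho$, and (iii) follows from the last display.

Now let $x_n\le1$, so that $y_n\le\rho$. For $0\le r\le x_n$, the mean value theorem gives
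$$|g^-(r,s)|+|\partial_sg^-(r,s)|\le Cx_ne^{-s^2/8}.$$
Thus Lemma 2 applies with an extra factor $x_n$, and $|\nabla_{y'}G|\le Cx_n\rho^{-n-1}$. Differentiating (3) directly, we also have

$$
\begin{aligned}
\partial_{y_n}G={}&I_0(JJ^*,\partial_sg^-)-I_1(BJ^*,\partial_sg^-)-I_0(JB^*,g^-)+I_1(BB^*,g^-)\\
&+I_2(kJB^*,g^-)-I_3(kBB^*,g^-).
\end{aligned}
$$

In the first four terms $s=y_n$, so they are at most $Cx_ne^{-y_n^2/8}\langle x'-y'\rangle^{-n}$. The last two are at most $Cx_n\rho^{-n-1}$ by (5). Multiplying by $y_n^{1/2}$ gives (iii). ∎

**Lemma 4.** *Under (10), $\int_\Omega M_t(x,y)w(y)\,dy\le Cw(x)$ for $0<t\le1$.*

*Proof.* As in Section 4, $\int M_t\,dy\le C$. If $|x-y|\le1$, then $w(y)\le Cw(x)$. If $|x-y|\ge1$, then $M_t\le CM_1$. So we may take $t=1$.

On the region $|y|\ge|x|/2$, use $\langle y\rangle^{-a}\le C\langle x\rangle^{-a}$ and integrate in $y'$. What remains is
$$\int_0^\infty\Big(\langle x_n-y_n\rangle^{-3/2}+e^{-y_n}\langle x_n-y_n\rangle^{-1}\Big)\langle y_n\rangle^{-b}\,dy_n.$$
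The part $y_n\ge x_n/2$ is at most $C\langle x_n\rangle^{-b}$. Since $b\le1$, the other part is at most
$$C\langle x_n\rangle^{-3/2}\langle x_n\rangle^{1-b}\log\langle x_n\rangle+C\langle x_n\rangle^{-1}\le C\langle x_n\rangle^{-b}.$$

On the region $|y|<|x|/2$ we have $\rho\ge R/2$, where $R=\langle x\rangle$. Its contribution is at most
$$CR^{-n-1/2}\int_{|y|<R}w\,dy+CR^{-n}\int_{|y'|<R}\langle y'\rangle^{-a}\,dy'.$$
Summing over dyadic shells bounds the first integral by $CR^{n-a-b}\log^2(2R)$. The second integral is $O(R^{n-1-a})$, $O(\log2R)$ or $O(1)$ according as $a<n-1$, $a=n-1$ or $a>n-1$. By (10), it is $O(R^{n-a-b})$ in each case. So the contribution is at most $CR^{-a-b}\le Cw(x)$. ∎

*Proof of Theorem 3.* Let $X$ be the Banach space with norm $\|f/(w\delta^\alpha)\|_\infty$. Since $\min(1,\lambda)\le\lambda^\alpha$, Lemmas 3 and 4 show that for $t\le1$ the kernels $\breve G_t$ and $\nabla_yG_t$ act on $X$ with norms at most $C$ and $Ct^{-3/4}$. Also $\|fg\|_X\le\|f\|_X\|g\|_X$, because $w\delta^\alpha\le1$.

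For $T\le1$, the linear term of (8) therefore lies in $L^\infty(0,T;X)$ with norm at most $C\|u_0\|_X$, and the bilinear term has norm at most $CT^{1/4}$ on that space. The contraction principle gives a solution for small $T$.

Finally, take $a=b=\alpha=0$. For two bounded mild solutions $u$ and $\tilde u$, the same estimate gives
$$\|(u-\tilde u)(t)\|_\infty\le C\int_0^t(t-s)^{-3/4}\|(u-\tilde u)(s)\|_\infty\,ds.$$
Applying this on successive short intervals shows that $u=\tilde u$. ∎
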